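\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfP}{\mathfrak P}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\X}[1]{\widecheck{G}_{#1}[l]}
\newcommand{\conj}[2]{{}^{#1}#2}
\newcommand{\Isofield}{\textup{Iso}(K,K')}
\newcommand{\IsoL}{\textup{Iso}_{L\textup{-series}}}
\newcommand{\IsoP}{\textup{Iso}_{\cP}}
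\newcommand{\IsoPx}{\textup{Iso}^{\delta}_{\cP}}

\begin{document}

\title[$L$-series and isomorphisms of number fields: a short proof]{A short proof that $L$-series determine isomorphisms of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smit proved that an isomorphism between the $l$-torsion of the character groups of two number fields that preserves $L$-series comes from a unique isomorphism of the fields. We give a short proof, the same for all primes $l$, in which no bijection of prime ideals has to be constructed. It rests on linear independence of characters and on a covering of a Galois group by finitely many closed subgroups.
\end{abstract}

\maketitle

\section{Introduction}
The question of how much of a number field can be read off from its primes goes back to Kronecker. By an example of Ga{\ss}mann \cite{gassmann}, the Dedekind zeta function does not determine the field. By the theorem of Neukirch and Uchida \cite{uchida}, the absolute Galois group determines both the field and its isomorphisms.

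The $L$-series of one-dimensional characters lie between these two invariants. Cornelissen, de Smit, Li, Marcolli and Smit \cite[Thm.\ 10.1]{CdSLMS} showed that one suitable such series determines the field up to isomorphism, and Pintonello \cite[Thm.\ 2.2.2]{pintonello} did the same with two quadratic characters. Smit \cite{smit} then recovered the isomorphisms themselves, the case $l=2$ being due to Dalla Torre \cite{dallatorre}. Write $\X K$ for the group of characters of order dividing $l$ of the absolute Galois group $G_K$. A field isomorphism $\sigma\colon K\to K'$ induces an isomorphism $\psi_\sigma\colon \X K\to\X{K'}$.

\begin{theoremA}[Smit]\label{thm:A}
For number fields $K$, $K'$ and a prime number $l$, the map $\sigma\mapsto\psi_\sigma$ is a bijection from the set of field isomorphisms $K\to K'$ to the set of group isomorphisms $\psi\colon\X K\to\X{K'}$ satisfying $L(\chi,s)=L(\psi(\chi),s)$ for all $\chi$.
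\end{theoremA}

The proof in \cite{smit} has two stages. First, a bijection of primes is extracted from the Euler factors. Next, an automorphism of a common Galois closure is found that follows this bijection on many primes. It is shown to agree with $\psi$ on a subgroup of finite index, to descend to $K$, and finally to induce $\psi$. Later work also begins by recovering primes: \cite{smithom} treats homomorphisms of fields for large $l$, and Zheng \cite{zheng} reconstructs the field from the $L$-series of characters of all orders.

We replace both stages by the following argument. Equal $L$-series give equal induced characters of $G_\Qz$. We evaluate these at a fixed $g\in G_{K'}$ and let $\chi$ vary. By linear independence, some embedding $\sigma\colon K\to\Qbar$ accounts for the values $\psi(\chi)(g)$ for all $\chi$ at once. The elements $g$ for which a given $\sigma$ works form a closed subgroup of $G_{K'}$. These finitely many subgroups cover $G_{K'}$ and at most one is open, so one of them is the whole group. That is the theorem.

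The same argument gives the other forms of the main theorem of \cite{smit} (Theorem~\ref{thm:main} below), and also its second result \cite[Thm.\ 6.5]{smit}. In neither case does $\psi$ have to be assumed bijective.

\begin{theoremA}\label{thm:B}
Suppose that $[K:\Qz]=[K':\Qz]$, and let $L/K$ be a finite extension. Let $\cS$ be a set of primes of $K$ of inertia degree $1$ that contains, up to a set of Dirichlet density zero, the primes totally split in $L$. Let $\psi\colon\X K\to\X{K'}$ be a homomorphism, and $\phi$ a norm-preserving injection from $\cS$ to the primes of $K'$, such that $\chi(\mfp)=\psi(\chi)(\phi(\mfp))$ for all $\chi$ and all $\mfp\in\cS$. Then exactly one isomorphism $\sigma\colon K\to K'$ satisfies $\sigma(\mfp)=\phi(\mfp)$ for all but finitely many $\mfp\in\cS$.
\end{theoremA}

The only deep result we use is the Chebotarev density theorem. We also need a well-known easy case of the Grunwald--Wang theorem, which we prove by Kummer theory.

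Several ingredients have precedents. The passage to induced characters is the method of Ga{\ss}mann and of \cite[\S 10]{CdSLMS}. It is developed further by Solomatin \cite{solomatin}, who also substitutes Kummer theory for Grunwald--Wang. Lemma~\ref{lem:separate} is close to \cite[Lemmas 4.4 and 5.1]{smithom}. Treating $\chi$ as the variable is related to the Fourier inversion in \cite{zheng}. Our covering is a counterpart of the covering of a set of primes in \cite[\S 6]{smit}. The gain is that its pieces are subgroups, so that those of infinite index can be discarded, as in B.\,H.~Neumann's lemma \cite{neumann}.

\section{Preliminaries}
This section contains notation and two standard lemmas.

Throughout, $l$ is a prime number, and number fields are subfields of a fixed algebraic closure $\Qbar$. We write $\cP_K$ for the set of primes (non-zero prime ideals) of $K$, and $\Sigma_K$ for the set of embeddings $K\to\Qbar$. The density of $\cS\subseteq\cP_K$ is its Dirichlet density
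\begin{equation}\label{eq:density}
\lim_{s\downarrow1}\ \frac{\sum_{\mfp\in\cS}N\mfp^{-s}}{\log(1/(s-1))},
\end{equation}
and ``almost all'' means all outside a set of density zero. By \eqref{eq:density}, a norm-preserving injection preserves density. Also by \eqref{eq:density}, a set of density zero contains, for almost all rational primes $p$, no prime of norm $p$.

\subsection*{Dirichlet characters}
The group $\X K$ consists of the continuous homomorphisms $\chi\colon G_K\to\Cz^\times$ with $\chi^l=1$. For $\mfp\in\cP_K$, let $\chi(\mfp)$ be the value of $\chi$ on a Frobenius element at $\mfp$ if $\chi$ is unramified at $\mfp$, and $0$ otherwise. Thus $\chi(\mfp)=1$ if and only if $\chi$ is trivial on a decomposition group at $\mfp$.

Given $\sigma\in\Sigma_K$, extend it to an element $x\in G_\Qz$ and put
\[
\conj\sigma\chi(g)=\chi(x^{-1}gx)\qquad\text{for } g\in G_{\sigma K}=xG_Kx^{-1}.
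\]
This character does not depend on the choice of $x$, and by transport of structure
\begin{equation}\label{eq:transport}
\conj\sigma\chi(\sigma(\mfp))=\chi(\mfp)\qquad\text{for all }\mfp\in\cP_K.
\end{equation}
If $\sigma K=K'$, then $\psi_\sigma\colon\X K\to\X{K'}$ is the isomorphism $\chi\mapsto\conj\sigma\chi$.

\begin{lemma}\label{lem:kummer}
For distinct primes $\mfp_0,\dots,\mfp_r$ of $K$ there is a $\chi\in\X K$ with $\chi(\mfp_0)\neq1$ and $\chi(\mfp_1)=\dots=\chi(\mfp_r)=1$.
\end{lemma}

\begin{proof}
Let $F=K(\mu_l)$. The order $d$ of $\Delta=\Gal(F/K)$ is prime to $l$. Kummer theory identifies $\X F$ with $F^\times/F^{\times l}$, and does the same, compatibly with restriction, for each completion $F_v$. As $F_v^{\times l}$ is open, weak approximation yields a $\theta\in\X F$ with any prescribed restrictions at finitely many primes $v$. Fix a primitive $l$-th root of unity $\zeta\in\Cz$, and choose $\theta$ with $\theta(v)=\zeta$ for all $v$ above $\mfp_0$ and $\theta(v)=1$ for all $v$ above $\mfp_1,\dots,\mfp_r$.

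Let $\chi\in\X K$ be the composite of the transfer $G_K\to G_F^{\mathrm{ab}}$ with $\theta$. Its restriction to $G_F$ is $\prod_{\delta\in\Delta}\conj\delta\theta$, which has value $\zeta^d\ne1$ above $\mfp_0$ and value $1$ above the other $\mfp_i$. Hence $\chi(\mfp_0)\neq1$. For $i\geq1$, the restriction of $\chi$ to a decomposition group at $\mfp_i$ has order dividing both $d$ and $l$, so $\chi(\mfp_i)=1$.
\end{proof}

\subsection*{The $L$-series and the induced character}
The $L$-series of $\chi\in\X K$ is the Dirichlet series $L(\chi,s)=\prod_{\mfp}(1-\chi(\mfp)N\mfp^{-s})^{-1}$. For a rational prime $p$, its coefficient of $p^{-s}$ is
\[
a_p(\chi)=\sum_{N\mfp=p}\chi(\mfp).
\]
Let $t_\chi$ be the trace of the representation of $G_\Qz$ induced from $\chi$. Since $G_\Qz/G_K=\Sigma_K$, the usual formula for an induced character reads
\begin{equation}\label{eq:induced}
t_\chi(g)=\sum_{\sigma\in\Sigma_K:\ g\in G_{\sigma K}}\conj\sigma\chi(g).
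\end{equation}
The Artin $L$-series of this representation equals $L(\chi,s)$, see \cite[Ch.\ VII, Prop.\ 10.4]{neukirch}. Comparing coefficients, we get $t_\chi(\mathrm{Frob}_p)=a_p(\chi)$ whenever the representation is unramified at $p$.

\begin{lemma}\label{lem:trace}
Let $\chi\in\X K$ and $\chi'\in\X{K'}$, and let $N/\Qz$ be a finite Galois extension. If $a_p(\chi)=a_p(\chi')$ for almost all $p$ that are totally split in $N$, then $t_\chi=t_{\chi'}$ on $G_N$.
\end{lemma}

\begin{proof}
Both induced representations factor through $\Gal(M/\Qz)$ for some finite Galois extension $M/\Qz$ containing $N$. Let $g\in G_N$. By the Chebotarev density theorem \cite[Ch.\ VII, Thm.\ 13.4]{neukirch}, the primes $p$ that are unramified in $M$ and whose Frobenius class contains $g|_M$ have positive density. They are totally split in $N$, so for one of them $t_\chi(g)=a_p(\chi)=a_p(\chi')=t_{\chi'}(g)$.
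\end{proof}

\section{Main theorem}
We use the four sets of isomorphisms considered in \cite{smit}.

\begin{definition}
Write $\Isofield$ for the set of field isomorphisms $K\to K'$. A \emph{matching} for a group isomorphism $\psi\colon\X K\to\X{K'}$ is a norm-preserving injection $\phi\colon\cS\to\cP_{K'}$, where $\cS\subseteq\cP_K$, such that $\chi(\mfp)=\psi(\chi)(\phi(\mfp))$ for all $\chi\in\X K$ and $\mfp\in\cS$. The isomorphism $\psi$ belongs to
\begin{itemize}
\item $\IsoP$ if it has a matching that is a bijection $\cP_K\to\cP_{K'}$;
\item $\IsoPx$ if it has a matching defined on a set of density one;
\item $\IsoL$ if $L(\chi,s)=L(\psi(\chi),s)$ for all $\chi\in\X K$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
For a homomorphism $\psi\colon\X K\to\X{K'}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\psi=\psi_\sigma$ for some $\sigma\in\Isofield$;
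\item[(b)] $\psi\in\IsoP$;
\item[(c)] $\psi\in\IsoPx$;
\item[(d)] $\psi\in\IsoL$;
\item[(e)] for each $\chi\in\X K$ we have $a_p(\chi)=a_p(\psi(\chi))$ for almost all $p$.
\end{enumerate}
The isomorphism $\sigma$ in \textup{(a)} is unique. Hence $\sigma\mapsto\psi_\sigma$ is a bijection
\[
\Isofield\longrightarrow\IsoP=\IsoPx=\IsoL.
\]
\end{theorem}

The last assertion is \cite[Thm.\ 3.2]{smit}, and it contains Theorem~\ref{thm:A}. Section~\ref{sec:hom} gives the covering argument. From it we deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:B} in Section~\ref{sec:split}.

\section{Homomorphisms between character groups}\label{sec:hom}
We first show that characters tell embeddings apart, even on an arbitrarily small open subgroup.

\begin{lemma}\label{lem:separate}
Let $\sigma,\tau\in\Sigma_K$ be distinct.
\begin{enumerate}
\item[(i)] If $M$ is a number field containing $\sigma K$ and $\tau K$, then $\sigma^{-1}(\mfP)\neq\tau^{-1}(\mfP)$ for all but finitely many primes $\mfP$ of $M$ of inertia degree $1$.
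\item[(ii)] If $V$ is an open subgroup of $G_{\sigma K}\cap G_{\tau K}$, then $\conj\sigma\chi|_V\neq\conj\tau\chi|_V$ for some $\chi\in\X K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\alpha\in\mathcal O_K$ with $\sigma(\alpha)\neq\tau(\alpha)$, and let $\mfP$ be a prime of inertia degree $1$ not dividing $\sigma(\alpha)-\tau(\alpha)$. Choose $m\in\Zz$ with $\sigma(\alpha)\equiv m\pmod{\mfP}$. Then $\alpha-m$ lies in $\sigma^{-1}(\mfP)$ but not in $\tau^{-1}(\mfP)$.

(ii) After shrinking $V$ we have $V=G_M$ with $M/\Qz$ finite Galois. Infinitely many rational primes are totally split in $M$. By (i) and Lemma~\ref{lem:kummer}, there are a prime $\mfP$ above one of them and a $\chi\in\X K$ with $\chi(\sigma^{-1}(\mfP))\neq1$ and $\chi(\tau^{-1}(\mfP))=1$. Because of the total splitting, a decomposition group $D\subseteq G_M$ at $\mfP$ is also a decomposition group over $\sigma K$ and over $\tau K$, at the primes below $\mfP$. By \eqref{eq:transport}, $\conj\tau\chi$ is trivial on $D$ and $\conj\sigma\chi$ is not.
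\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:cover}
Let $\psi\colon\X K\to\X{K'}$ be a homomorphism, and let $U$ be an open subgroup of $G_{K'}$ such that $t_\chi=t_{\psi(\chi)}$ on $U$ for all $\chi$. Then there is a unique $\sigma\in\Sigma_K$ such that $U\subseteq G_{\sigma K}$ and $\psi(\chi)=\conj\sigma\chi$ on $U$ for all $\chi$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma_K$ put
\[
V_\sigma=\big\{g\in U\cap G_{\sigma K}:\ \psi(\chi)(g)=\conj\sigma\chi(g)\text{ for all }\chi\in\X K\big\}.
\]
This is an intersection of kernels of continuous characters of $U\cap G_{\sigma K}$, hence a closed subgroup of $U$. We must show that $V_\sigma=U$ for exactly one $\sigma$.

\emph{The $V_\sigma$ cover $U$.} Fix $g\in U$. By \eqref{eq:induced} we have, for all $\chi\in\X K$,
\[
\sum_{\sigma\in\Sigma_K:\ g\in G_{\sigma K}}\conj\sigma\chi(g)
=\sum_{\tau\in\Sigma_{K'}:\ g\in G_{\tau K'}}\conj\tau{(\psi(\chi))}(g).
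\]
As a function of $\chi$, every term is a homomorphism $\X K\to\Cz^\times$. Distinct homomorphisms from a group to $\Cz^\times$ are linearly independent over $\Cz$, so each term on the right also occurs on the left. The inclusion $\tau\colon K'\to\Qbar$ contributes the term $\chi\mapsto\psi(\chi)(g)$. Hence $g\in V_\sigma$ for some $\sigma$.

\emph{At most one $V_\sigma$ is open.} If $V_\sigma$ and $V_{\sigma'}$ are open, then $\conj\sigma\chi=\psi(\chi)=\conj{\sigma'}\chi$ on the open subgroup $V_\sigma\cap V_{\sigma'}$ for all $\chi$. So $\sigma=\sigma'$ by Lemma~\ref{lem:separate}(ii).

For the Haar probability measure on $U$, a closed subgroup $V$ has measure $1/[U:V]$, which is zero unless $V$ is open. The two claims therefore give
\[
1\leq\sum_{\sigma\in\Sigma_K}\frac1{[U:V_\sigma]},
\]
where the sum has at most one non-zero term. Thus $V_\sigma=U$ for exactly one $\sigma$.
\end{proof}

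\section{The map $\sigma\mapsto\psi_\sigma$}\label{sec:proof}
The main theorem follows from the case $U=G_{K'}$ of Lemma~\ref{lem:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:transport}, (a) implies (b). Clearly (b) implies (c), and it implies (d) because the two Euler products have the same factors. Comparing coefficients shows that (d) implies (e).

Assume (c), with matching $\phi\colon\cS\to\cP_{K'}$. Both $\cS$ and $\phi(\cS)$ have density one. So for almost all $p$ they contain all primes of norm $p$ of $K$ and $K'$ respectively. For such $p$, the map $\phi$ identifies the sums $a_p(\chi)$ and $a_p(\psi(\chi))$ term by term, which gives (e).

Assume (e). Lemma~\ref{lem:trace} with $N=\Qz$ gives $t_\chi=t_{\psi(\chi)}$ for all $\chi$, and evaluating at the identity gives $[K:\Qz]=[K':\Qz]$. By Lemma~\ref{lem:cover} there is a unique $\sigma\in\Sigma_K$ such that $G_{K'}\subseteq G_{\sigma K}$ and $\psi(\chi)=\conj\sigma\chi$ on $G_{K'}$ for all $\chi$. The inclusion means that $\sigma K\subseteq K'$, so $\sigma K=K'$ by degrees. This proves (a) and the uniqueness of $\sigma$.
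\end{proof}

We also recover the corollary in \cite{smit} that rules out exceptional primes.

\begin{corollary}
A matching for $\psi$ defined on a set of density one extends uniquely to a matching on $\cP_K$, and this extension is a bijection $\cP_K\to\cP_{K'}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we have $\psi=\psi_\sigma$, so $\mfp\mapsto\sigma(\mfp)$ is a bijective matching. If $\phi$ is any matching defined at $\mfp$, then every element of $\X{K'}$ has the same value at $\phi(\mfp)$ as at $\sigma(\mfp)$. Lemma~\ref{lem:kummer} forces $\phi(\mfp)=\sigma(\mfp)$.
\end{proof}

\section{Maps defined on split primes}\label{sec:split}
For Theorem~\ref{thm:B} we apply Lemma~\ref{lem:cover} to a smaller subgroup. Nothing in this section is needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N/\Qz$ be a finite Galois extension containing $L$ and $K'$. If $p$ is totally split in $N$, then $K$ and $K'$ each have $[K:\Qz]$ primes of norm $p$. For almost all such $p$, those of $K$ all lie in $\cS$. In that case $\phi$ maps them bijectively to those of $K'$, and $a_p(\chi)=a_p(\psi(\chi))$. By Lemmas~\ref{lem:trace} and~\ref{lem:cover}, there is a unique $\sigma\in\Sigma_K$ with $\psi(\chi)=\conj\sigma\chi$ on $G_N$ for all $\chi$.

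For $h\in G_{K'}$ and $g\in G_N$ we have
\[
\conj{h\sigma}\chi(g)=\conj\sigma\chi(h^{-1}gh)=\psi(\chi)(h^{-1}gh)=\psi(\chi)(g),
\]
so $h\sigma=\sigma$ by uniqueness. Hence $\sigma K\subseteq K'$, and $\sigma\in\Isofield$ by degrees. For each $\chi$, the quotient $\varepsilon_\chi=\psi(\chi)/\conj\sigma\chi$ is then a character of the finite group $\Gal(N/K')$.

Suppose that $\phi(\mfp)\neq\sigma(\mfp)$ for infinitely many $\mfp\in\cS$. Among these we can choose $\mfp_1$ and $\mfp_2$, above distinct rational primes unramified in $N$, such that $\phi(\mfp_1)$ and $\phi(\mfp_2)$ have the same Frobenius class in $\Gal(N/K')$. The four primes $\sigma(\mfp_1)$, $\sigma(\mfp_2)$, $\phi(\mfp_1)$, $\phi(\mfp_2)$ are distinct. By Lemma~\ref{lem:kummer} for $K'$, there is a $\chi\in\X K$ such that $\conj\sigma\chi$ has value $1$ at the last three but not at the first. Then $\chi(\mfp_1)\neq\chi(\mfp_2)$ by \eqref{eq:transport}. On the other hand,
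\[
\chi(\mfp_i)=\psi(\chi)(\phi(\mfp_i))=\varepsilon_\chi(\phi(\mfp_i))
\]
does not depend on $i$, a contradiction.

Finally, $\cS$ is infinite and consists of primes of inertia degree $1$. By Lemma~\ref{lem:separate}(i) with $M=K'$, no second isomorphism agrees with $\sigma$ on all but finitely many of them.
\end{proof}

\end{document}
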